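# Leray inequalities for $l_1$-norms of infinite chains

Claude

*Autonomous unpublished manuscript*

***Contents***

1. Introduction
2. Marked spaces and $l_1$-homology
3. Cycles in the double complex of a covering
4. Leray inequalities
5. The constant and the intersections

Appendix. Almost malnormal subgroups

References

Ivanov proved that a compactly finite homology class has $l_1$-norm zero if it is killed by the Leray homomorphism of a weakly $l_1$-acyclic covering. We replace this theorem by an inequality valid for all classes: the norm of a class is at most a weighted simplicial norm of its image in the nerve. Each intersection is required to have only one vanishing bounded cohomology group, and need not be connected. For amenable coverings all weights are equal to $1$, which is optimal and gives a quantitative form of Gromov's Vanishing-Finiteness theorem. We also show that the remaining vanishing assumption cannot be dropped for intersections of any order.

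## 1. Introduction

**Coverings and infinite chains.** Our terminology follows Ivanov [I3]. All coefficients are real, and $X$ is an arbitrary topological space. A family of subsets of $X$ is *compactly finite* if each compact set meets only finitely many members, and *star finite* if each member meets only finitely many members.

Throughout, $\mathcal U=\{U_i\}_{i\in I}$ is a family whose interiors cover $X$, and $I$ is linearly ordered. We call $\mathcal U$ *admissible* if it is countable and star finite and the sets $U_i$ have compact closures.

Singular chains whose simplices form a compactly finite family define the homology $H^{\rm cf}_*(X)$. The norm of a chain is the sum of the absolute values of its coefficients. The norm $\|h\|\in[0,\infty]$ of a class is the infimum of the norms of its cycles. A group $\Gamma$ is *boundedly acyclic*, or *$l_1$-acyclic*, if its bounded cohomology $H^q_b(\Gamma)$ vanishes for all $q\ge1$.

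**Cells and the Leray homomorphism.** For $\sigma=\{i_0<\dots<i_p\}$ let $U_\sigma=U_{i_0}\cap\dots\cap U_{i_p}$. A *$p$-cell over* $\sigma$ is a pair $e=(\sigma,U_e)$, where $U_e$ is a path component of $U_\sigma$. Its face $\partial_je$ is the cell over $\sigma\smallsetminus\{i_j\}$ containing $U_e$. The $0$-cells are called *vertices*.

For star finite $\mathcal U$, the sums $c=\sum c_e\,e$ with finitely many non-zero terms over each $\sigma$ form a chain complex. We denote its homology by $H_*^{\rm inf}(\mathcal U)$. If all non-empty $U_\sigma$ are path connected, this is the homology of infinite simplicial chains of the nerve. For admissible $\mathcal U$ there is a *Leray homomorphism*
$$l_{\mathcal U}\colon H^{\rm cf}_n(X)\longrightarrow H^{\rm inf}_n(\mathcal U),$$
recalled in Section 3. Given positive weights $w_e$, put $\|c\|_w=\sum w_e|c_e|$, and pass to homology classes by taking the infimum. We omit $w$ if all weights are $1$.

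**Systems of groupoids.** Let $\Pi Y$ denote the fundamental groupoid of $Y$. A *system of groupoids* $\mathcal G$ on $\mathcal U$ consists of the following data.

1. Sets $V_i$ with $U_i\subset V_i\subset X$. We put $V_\sigma=\bigcap_{i\in\sigma}V_i$.
2. For each cell $e$ over $\sigma$, a groupoid $G_e$ with the set of objects $U_e$, and a factorization $\Pi U_e\to G_e\to\Pi V_\sigma$ of the functor induced by inclusion.
3. Functors $G_e\to G_f$ for the faces $f$ of $e$, compatible with each other and making these factorizations natural.

All functors are inclusions on objects. The groupoid $G_e$ is connected, and we write $\Gamma_e$ for its *group*, i.e. the automorphism group of an object. The system is *compactly finite* if the family $\{V_i\}$ is. In the basic example $\Gamma_e$ is the image of $\pi_1(U_e)$ in the fundamental group of a larger set.

**Amenable and exceptional cells.** A vertex $v$ over $i$ is *amenable* if the image of $\Gamma_v$ in $\pi_1(V_i)$ is amenable. A cell is *amenable* if all its vertices are. Fix $n\ge0$. A $p$-cell $e$ is *exceptional* if it is not amenable, $p\le n-2$, and
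$$H_b^{\,n-p}(\Gamma_e)\neq0 .$$
In Section 3 we attach to every $n$-cell $e$ a weight $w_e\in[1,\infty)$. It depends only on the part of $\mathcal G$ belonging to the faces of $e$, and it equals $1$ if $e$ is amenable.

**Theorem A.** *Let $\mathcal G$ be a compactly finite system of groupoids on an admissible covering $\mathcal U$. If no cell is exceptional, then*
$$\|h\|\ \le\ \|\,l_{\mathcal U}(h)\,\|_w\qquad\text{for every } h\in H^{\rm cf}_n(X).$$

**Theorem B.** *Let $\mathcal G$ be a compactly finite system of groupoids on an admissible covering $\mathcal U$. Suppose that the exceptional cells lie over finitely many $\sigma$. If $h\in H^{\rm cf}_n(X)$ and $\|l_{\mathcal U}(h)\|_w<\infty$, then $\|h\|<\infty$.*

**Theorem C.** *Let $\mathcal U$ be admissible, and let $V_i\supset U_i$ be a compactly finite family. Suppose that $\pi_1(U_i,x)\to\pi_1(V_i,x)$ has amenable image for all $i$ and all $x\in U_i$. Then*
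$$\|h\|\ \le\ \|\,l_{\mathcal U}(h)\,\|\qquad\text{for every } h\in H^{\rm cf}_n(X).$$
*For no $n\ge2$ can the right side be multiplied by a constant less than $1$. If finitely many $i$ are exempt from the amenability assumption, then $\|l_{\mathcal U}(h)\|<\infty$ still implies $\|h\|<\infty$.*

Theorems A and B of [I3] concern only classes with $l_{\mathcal U}(h)=0$. Apart from one exceptional set, they assume that all intersections are path connected and that $H^q_b(\Gamma_e)=0$ for all $e$ and all $q\ge1$. Here one degree is used for each cell, and no vanishing is asked of cells of dimension $\ge n-1$. For $n=2$, for example, it suffices that $H^2_b(\Gamma_v)=0$ for the vertices.

We derive the theorems of [I3] in Section 4, where we also spell out a compatibility condition implicit in their proofs. Gromov's Vanishing-Finiteness theorem [G, Section 4.2], proved in detail in [FM] and [I3], is the case of Theorem C in which there are no $n$-cells. The Cutting-off theorem is not considered here.

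**The role of intersections.** Theorem C makes no assumption about intersections, and one might hope that the same is possible for boundedly acyclic groups. It is not.

**Theorem D.** *Let $0\le p\le n-2$. There are an aspherical CW-complex $Y$, a class $h\in H_n(Y)$ with $\|h\|>0$, and a covering of $Y$ by $p+1$ open sets with the following properties. Every $U_\sigma$ is non-empty, path connected and $\pi_1$-injective. The group $\pi_1(U_\sigma)$ is boundedly acyclic unless $\sigma$ contains all $p+1$ indices.*

In particular, a union of two boundedly acyclic open sets can carry a class of positive norm in any degree $n\ge3$. A compact version of these examples shows that in Theorem A one cannot allow even a single exceptional cell, whatever its dimension. See Section 5.

**Earlier work.** The closest results for infinite chains known to us are those of [G], [FM] and [I3]. More is known for finite chains.

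Gromov's amenable reduction lemma (see [G], [AK]) bounds the norm of a finite cycle by the norm of its essential part. The finite, amenable case of our inequality is a variant of that lemma, and we do not claim it as new. Löh and Sauer [LS] showed that the factorization through the nerve need not be bounded for the singular norm of the nerve. This is why we use the simplicial norm.

Boundedly acyclic coverings were introduced in [I2]. Raptis [R] treated general factorizations of a covering and acyclicity in a range of degrees, and our systems of groupoids are a version of his factorizations. Li, Löh and Moraschini [LLM] proved a vanishing theorem under a uniform acyclicity assumption on intersections of conjugate subgroups. Theorem 4.3 below contains its absolute case without uniformity. Capovilla, Casali and Moraschini [CCM] prove the vanishing theorem and the reduction lemma for suitable boundedly acyclic coverings and colorings.

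From [I3] we take the double complex and the device of cutting $l_1$-chains into finite parts and summably small remainders. The new steps are a passage from groupoids to infinite chains without loss of norm (Lemma 2.2 and Theorem 4.2), and the weighted estimate of Lemma 3.2.

## 2. Marked spaces and $l_1$-homology

**Three known theorems.** For a space or a simplicial set, $C_\bullet$ denotes the complex of finite chains and $L_\bullet$ its $l_1$-completion. A groupoid is identified with its nerve, whose $k$-simplices are the strings of arrows $x_0\to\dots\to x_k$. We use the following results.

**(a)** For path connected $Y$, the map taking a singular simplex to its string of edges in $\Pi Y$ induces an isometric isomorphism in bounded cohomology. This is Gromov's theorem [G]. For arbitrary spaces see [I1] and [FM].

**(b)** Let $\Gamma$ act on a non-empty set $S$ with amenable stabilizers. Then any orbit map $\Gamma\to S$ induces an isometric isomorphism from the cohomology of $l^\infty(S^{\bullet+1})^\Gamma$ to $H_b^*(\Gamma)$. See [F, Section 4.9].

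**(c)** A morphism of Banach chain complexes induces an isometric isomorphism in homology if its dual does so in cohomology. See Löh [L].

**Marked spaces.** A *marking* of a space $Y$ is a set $M\supset Y$ of *marks*, together with a non-empty connected subgroupoid $\Lambda_m\subset\Pi Y$ with amenable group for every $m\in M$. For a point $y\in Y$ we require $\Lambda_y$ to consist of $y$ and its identity arrow.

We define a simplicial set $Q(Y)$. A $k$-simplex is given by marks $m_0,\dots,m_k$ and a string $x_0\to\dots\to x_k$ in $\Pi Y$, where $x_j$ is an object of $\Lambda_{m_j}$. Two strings with the same marks give the same simplex if they are joined by a commutative ladder whose $j$-th rung $x_j\to x_j'$ belongs to $\Lambda_{m_j}$. Faces and degeneracies delete and repeat entries.

Marking the vertices of a singular simplex by themselves, we get a chain map of norm at most $1$,
$$\kappa\colon L_\bullet(Y)\longrightarrow L_\bullet(Q(Y)).$$
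Suppose that a continuous map $f\colon Y\to Y'$ is extended to the marks so that each $\Lambda_m$ is sent into $\Lambda_{f(m)}$. Then $f$ induces a map $Q(Y)\to Q(Y')$ commuting with $\kappa$.

**2.1. Lemma.** *For every marked space, $\kappa$ induces an isometric isomorphism in homology.*

***Proof.*** First let $Y$ be path connected, and put $\Gamma=\pi_1(Y,y)$. Let $S$ be the set of pairs $(m,[g])$, where $g$ is an arrow from $y$ to an object of $\Lambda_m$, taken up to composition with arrows of $\Lambda_m$. The group $\Gamma$ acts on $S$, and the stabilizers are isomorphic to the groups of the $\Lambda_m$.

Sending $(g_0,\dots,g_k)$ to the string of arrows $g_{j+1}g_j^{-1}$ identifies $S^{\bullet+1}/\Gamma$ with $Q(Y)$. It also identifies $S_0^{\bullet+1}/\Gamma$ with $\Pi Y$, where $S_0\subset S$ corresponds to the marks $m\in Y$. Applying (b) to $S_0$ and to $S$, we see that $\Pi Y\to Q(Y)$ induces an isometric isomorphism in bounded cohomology. The claim follows from (a) and (c).

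In general, both complexes are $l_1$-sums over the path components $Y_a$ of $Y$. Let $W$ be a wedge of the spaces $Y_a$, marked by its points and by the elements of $M\smallsetminus Y$. The retraction $W\to Y_a$ extends to the marks by sending the marks of the other summands to the base point. Hence the mapping cone of $\kappa$ for $Y_a$ is a retract of the cone for $W$, by maps of norm at most $1$.

The cone for $W$ is exact. By the open mapping theorem each of its $k$-cycles $x$ bounds a chain of norm at most $R_k\|x\|$, for some constant $R_k$. The same constant then serves all $Y_a$. So the $l_1$-sum of their cones is exact, and $\kappa$ induces an isomorphism.

Finally, let $s=\sum s_a$ be a cycle in $L_\bullet(Y)$, and let $t=\sum t_a$ be homologous to $\kappa s$. Choose a finite set of indices outside of which $\sum\|s_a\|<\varepsilon$. By the connected case, the finitely many remaining $s_a$ can be replaced by homologous cycles of total norm at most $\|t\|+\varepsilon$. Thus $\|[s]\|\le\|t\|+2\varepsilon$, and the isomorphism is isometric. ∎

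**Towers.** A *tower* is a compactly finite sequence $X=X_0\supset X_1\supset\cdots$ of marked spaces, with sets of marks $M_0\supset M_1\supset\cdots$, such that the inclusions send each $\Lambda_m$ into the groupoid with the same mark. The induced maps $Q(X_{k+1})\to Q(X_k)$ need not be injective. We nevertheless omit them from the notation.

**2.2. Lemma.** *Given a tower, let $\gamma_k\in C_n(X_k)$, $y_k\in C_{n-1}(X_k)$ and $t_k\in L_n(Q(X_k))$ satisfy $y_0=0$ and*
$$\partial\gamma_k=y_k-y_{k+1},\qquad \partial t_k=\kappa y_k,\qquad t_k-t_{k+1}-\kappa\gamma_k\in\partial L_{n+1}(Q(X_k))$$
*for all $k\ge0$. Then for every $\varepsilon>0$ there are finite chains $\alpha_k\in C_{n+1}(X_k)$ such that*
$$\Big\|\sum\gamma_k+\partial\sum\alpha_k\Big\|\le\|t_0\|+\varepsilon .$$
*In particular, the class of the compactly finite cycle $\sum\gamma_k$ has norm at most $\|t_0\|$.*

***Proof.*** By induction every $y_k$ is a cycle. Since $\kappa y_k$ bounds, Lemma 2.1 gives $s_k\in L_n(X_k)$ with $\partial s_k=y_k$. Then $t_k-\kappa s_k$ is a cycle. By the same lemma, after adding a cycle to $s_k$ we may assume that it is a boundary. The chains $s_0$ and $t_0$ are cycles, so we may also assume that $\|s_0\|\le\|t_0\|+\varepsilon/2$.

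The chain $s_k-s_{k+1}-\gamma_k$ is an $l_1$-cycle in $X_k$ whose image under $\kappa$ bounds. Hence it bounds an $l_1$-chain in $X_k$. Write this chain as $\alpha_k+\omega_k$, where $\alpha_k$ is finite and $(n+2)\|\omega_k\|\le 2^{-k-2}\varepsilon$. Then
$$\sum_{k<j}(\gamma_k+\partial\alpha_k)=s_0-s_j-\sum_{k<j}\partial\omega_k .$$
Any given singular simplex misses $X_j$ for large $j$, and then it does not occur in $s_j$. Passing to the limit in each coefficient, we get
$$\sum\gamma_k+\partial\sum\alpha_k=s_0-\sum\partial\omega_k.$$
The right side has norm at most $\|t_0\|+\varepsilon$. Both sums on the left are compactly finite because the tower is. ∎

## 3. Cycles in the double complex of a covering

**The total complexes.** Let $\mathcal U$ be admissible. An element of $T_n(\mathcal U)$ is a family $z=(z_e)$ of chains $z_e\in C_{n-\dim e}(U_e)$, with finitely many non-zero members over each $\sigma$. The differential is
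$$(Dz)_f=\sum_{\partial_je=f}(-1)^jz_e+(-1)^{\dim f}\,\partial z_f .$$
The sum is finite by star finiteness.

Let $\tau z$ be the sum of the chains $z_v$ over all vertices $v$. Let $\lambda z=\sum c_e\,e$, where $e$ runs over the $n$-cells and $c_e$ is the sum of the coefficients of the $0$-chain $z_e$. Both $\tau$ and $\lambda$ are chain maps, and $\lambda$ is surjective.

The map $\tau$ induces an isomorphism from the homology of $T_\bullet(\mathcal U)$ to $H^{\rm cf}_*(X)$. See [I3], Lemma 2.2, the discussion after it, and Lemma 3.4. By definition,
$$l_{\mathcal U}=\lambda_*\circ\tau_*^{-1}.$$

Given a system $\mathcal G$, replace $C_\bullet(U_e)$ by $C_\bullet(G_e)$ to obtain a complex $T_\bullet(\mathcal G)$. There is a chain map $\varphi\colon T_\bullet(\mathcal U)\to T_\bullet(\mathcal G)$. The map $\lambda$ is defined on $T_\bullet(\mathcal G)$ in the same way, and $\lambda\varphi=\lambda$.

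The next lemma is a form of an observation of Matsumoto and Morita [MM].

**3.1. Lemma.** *Let $G$ be a connected groupoid with group $\Gamma$. Suppose that $q\ge1$ and $H^q_b(\Gamma)=0$. Then there is $K\ge0$ such that for every $a\in C_q(G)$ and every $\varepsilon>0$ some $b\in C_{q+1}(G)$ satisfies*
$$\|a+\partial b\|\le K\|\partial a\|+\varepsilon .$$

***Proof.*** The bounded cohomology of $G$ is that of $\Gamma$. By the open mapping theorem there is $K$ such that every bounded $q$-cocycle $f$ is the coboundary of a cochain $g$ with $\|g\|_\infty\le K\|f\|_\infty$.

By the Hahn–Banach theorem, the distance from $a$ to $\partial C_{q+1}(G)$ equals $f(a)$ for some functional $f$ of norm at most $1$ vanishing on boundaries. Such an $f$ is a bounded cocycle, so $f(a)=g(\partial a)\le K\|\partial a\|$. ∎

**The weights.** Call a cell *active* if it has dimension $p<n$ and is neither amenable nor exceptional. For an active cell $f$ we have $H_b^{n-p}(\Gamma_f)=0$. This includes the case $p=n-1$, because $H^1_b$ vanishes for every group. Let $K_f$ be the least constant in Lemma 3.1 for $G_f$ and $q=n-p$.

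For cells of dimension at most $n$ define recursively
$$w_e=1+\sum_f K_f\,w_f ,\tag{3.1}$$
where $f$ runs over the active cells among the faces $\partial_je$. Vertices and amenable cells have weight $1$.

If all $K_f$ are at most $K$, where $K\ge1$, then induction gives $w_e\le(n+2)!\,K^n$. We do not know whether, for boundedly acyclic groups in general, the weights can be replaced by a constant depending only on $n$.

Call the $n$-cells and the non-amenable cells of smaller dimension *essential*. For $z\in T_n(\mathcal G)$ put
$$\|z\|_{\rm ess}=\sum_{e\ \rm essential}\|z_e\| .$$

**3.2. Lemma.** *Let $z\in T_n(\mathcal G)$ be a cycle and let $\varepsilon>0$. There is $b\in T_{n+1}(\mathcal G)$ such that $z'=z+Db$ satisfies*
$$\|z'\|_{\rm ess}\ \le\ \|\lambda z\|_w+\sum_{e\ \rm exceptional}w_e\|z'_e\|+\varepsilon .$$

***Proof.*** Let $E$ consist of the cells with $z_e\ne0$ and all their faces. It is countable and, by star finiteness, finite over each $\sigma$. The element $b$ will be supported on $E$. Choose $\varepsilon_f>0$ for $f\in E$ so that $\sum w_f\varepsilon_f\le\varepsilon$.

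Adding the differential of a chain $b_e$ placed at $e$ changes $z_e$ by $\pm\partial b_e$, and otherwise affects only proper faces of $e$. We can therefore adjust the components in order of decreasing dimension.

Let $\lambda z=\sum c_e\,e$. For an $n$-cell $e\in E$, connectedness of $G_e$ allows us to turn $z_e$ into $c_e$ times an object. Thus $\|z'_e\|=|c_e|$.

Suppose that the components at cells of dimension greater than $p$ have their final values, and let $f\in E$ be an active $p$-cell. The current element is a cycle, so the boundary of its component at $f$ is $\pm\sum_{\partial_je=f}(-1)^jz_e'$. By Lemma 3.1 we can choose $b_f$ so that
$$\|z'_f\|\le K_f\sum_{\partial_je=f}\|z'_e\|+\varepsilon_f .\tag{3.2}$$
At the other $p$-cells we put $b_f=0$. This defines $b$.

Consider the following sums over $p$-cells, with values in $[0,\infty]$:
$$N_p=\sum_{\rm essential}\|z_e'\|,\qquad W_p=\sum_{\rm essential}w_e\|z'_e\|,\qquad B_p=\sum_{\rm exceptional}w_e\|z_e'\|+\sum_{f\in E}w_f\varepsilon_f .$$
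For $p<n$, an essential $p$-cell is either active or exceptional. A $(p+1)$-cell with an active face is essential. Multiply (3.2) by $w_f$, sum over the active $p$-cells in $E$, and use (3.1). We obtain
$$W_p\ \le\ B_p+\sum_{e\ {\rm essential},\ \dim e=p+1}(w_e-1)\|z'_e\| .$$
Hence $W_p+N_{p+1}\le B_p+W_{p+1}$. Since $N_0=W_0$, induction gives
$$N_0+\dots+N_n\le W_n+B_0+\dots+B_{n-1}.$$
The left side is $\|z'\|_{\rm ess}$, and $W_n=\|\lambda z\|_w$. ∎

## 4. Leray inequalities

**The tower of a system.** Let $\mathcal U$ be admissible and $\mathcal G$ compactly finite. Number the elements of $I$ by distinct non-negative integers. The *level* of a cell over $\sigma$ is the least number of an element of $\sigma$. Passing to a face does not decrease the level.

Put $X_0=X$. For $k\ge1$ let $X_k$ be the union of the sets $V_i$ with numbers $\ge k$. Mark $X_k$ by its points and by the amenable vertices $v$ of level $\ge k$, taking for $\Lambda_v$ the image of $G_v$ in $\Pi X_k$. This image is a subgroupoid because the functor is injective on objects. Its group is a quotient of an amenable group. We obtain a tower in which no mark belongs to all $M_k$.

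Let $F_k\subset T_\bullet(\mathcal G)$ be the subcomplex of finite families supported on cells of level $\ge k$. It has a basis of pairs $(e,s)$, where $s=(x_0\to\dots\to x_q)$ is a simplex of $G_e$. Such an $s$ determines a string in $\Pi X_k$. Marking its objects by themselves, we get a simplex $\bar s$ of $Q(X_k)$.

Put $\rho(e,s)=\bar s$ if $e$ is a vertex, and $\rho(e,s)=0$ otherwise. By naturality of the system, $\rho\colon F_k\to C_\bullet(Q(X_k))$ is a chain map. On finite families of level $\ge k$ we have $\rho\varphi=\kappa\tau$.

**Joins.** Let $e$ be an amenable $p$-cell with vertices $v_0,\dots,v_p$. Denote by $e*s$ the $(p+q+1)$-simplex of $Q(X_k)$ with marks $v_0,\dots,v_p,x_0,\dots,x_q$, whose string consists of $p+1$ identity arrows of $x_0$ followed by the image of $s$.

Put $J(e,s)=(-1)^p\,e*s$ for amenable $e$, and $J(e,s)=0$ otherwise. Then
$$\theta=\rho-\partial J-JD\colon\ F_k\longrightarrow C_\bullet(Q(X_k))$$
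is a chain map. The maps $\rho$, $J$ and $\theta$ are compatible with passing from $k+1$ to $k$.

**4.1. Lemma.** *If $z\in F_k$ has degree $n$, then $\|\theta z\|\le\|z\|_{\rm ess}$.*

***Proof.*** It suffices to consider a basis element $(e,s)$ with $p+q=n$.

Suppose that $e$ is not amenable. If $p=0$, then $\theta(e,s)=\bar s$. If $p\ge1$, then
$$\theta(e,s)=-\sum_j(-1)^jJ(\partial_je,s).$$
An amenable face must omit every non-amenable vertex of $e$, so at most one term is non-zero. In both cases $\|\theta(e,s)\|\le1$.

Suppose that $e$ is amenable. If $p\ge1$, the first $p+1$ faces of $e*s$ are the simplices $\partial_je*s$. If $p=0$, the first face is $\bar s$.

If $q\ge1$, the remaining faces are the simplices $e*\partial_js$. For $j=0$ this uses the ladder whose rung is the arrow $x_0\to x_1$ at each of $v_0,\dots,v_p$, and an identity elsewhere. That arrow comes from $G_e$ and so lies in every $\Lambda_{v_i}$. Taking the signs into account, we get $(\partial J+JD)(e,s)=\rho(e,s)$. Thus $\theta(e,s)=0$.

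If $q=0$, the same cancellation leaves only the last face of $e*s$, and $\theta(e,s)$ is this single simplex. In this case $p=n$, so $e$ is essential. ∎

**4.2. Theorem.** *Let $z\in T_n(\mathcal U)$ be a cycle, let $b\in T_{n+1}(\mathcal G)$, and put $z'=\varphi z+Db$. Then the class of $\tau z$ in $H^{\rm cf}_n(X)$ has norm at most $\|z'\|_{\rm ess}$.*

***Proof.*** We may assume that $\|z'\|_{\rm ess}<\infty$. For an element $x$ of either total complex, let $x^k$, $x^{<k}$ and $x^{\ge k}$ be its parts on the cells of the indicated levels. The first two are finite by star finiteness. Put
$$
\begin{aligned}
r_k&=-Dz^{<k}=Dz^{\ge k},\\
r'_k&=-Dz'^{<k}=Dz'^{\ge k},\\
u_k&=\varphi z^{<k}+Db^{<k}-z'^{<k}=z'^{\ge k}-\varphi z^{\ge k}-Db^{\ge k}.
\end{aligned}
$$
In each line the first expression is finite and the second is supported in levels $\ge k$. Hence $\varphi r_k$, $r'_k$ and $u_k$ belong to $F_k$. All three vanish for $k=0$. Moreover,
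$$Dz^k=r_k-r_{k+1},\qquad Dz'^k=r'_k-r'_{k+1},$$
$$Du_k=r'_k-\varphi r_k,\qquad z'^k+u_{k+1}-u_k=\varphi z^k+Db^k .$$

By Lemma 4.1 the series
$$S_k=\sum_{j\ge k}\theta z'^j$$
converges absolutely in $L_n(Q(X_k))$, and $\|S_0\|\le\|z'\|_{\rm ess}$.

The boundaries of its partial sums are $\theta r'_k-\theta r'_j$. So the chains $\theta r'_j$ converge in norm in $L_{n-1}(Q(X_k))$ as $j\to\infty$. All marks occurring in $\theta r'_j$ belong to $M_j$. Therefore any given simplex has coefficient zero in $\theta r_j'$ for large $j$, and the limit is zero. This proves that $\partial S_k=\theta r'_k$.

Now put
$$\gamma_k=\tau z^k,\qquad y_k=\tau r_k,\qquad t_k=S_k-\theta u_k+J\varphi r_k .$$
The chains $\gamma_k$ and $y_k$ are finite chains in $X_k$, with $y_0=0$ and $\partial\gamma_k=y_k-y_{k+1}$. Since $Dr_k=0$,
$$\partial t_k=\theta\varphi r_k+\partial J\varphi r_k=\rho\varphi r_k=\kappa y_k .$$
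Furthermore,
$$
\begin{aligned}
t_k-t_{k+1}&=\theta(\varphi z^k+Db^k)+JD\varphi z^k\\
&=\kappa\gamma_k+\partial\,(\theta b^k-J\varphi z^k).
\end{aligned}
$$
So Lemma 2.2 applies. It remains to note that $\sum\gamma_k=\tau z$ and $t_0=S_0$. ∎

**Proof of Theorems A and B.** Let $c$ be any cycle representing $l_{\mathcal U}(h)$. Choose a cycle $z\in T_n(\mathcal U)$ such that $\tau z$ represents $h$. Then $\lambda z-c$ is a boundary. Since $\lambda$ is surjective, we can change $z$ by a boundary so that $\lambda z=c$.

Apply Lemma 3.2 to $\varphi z$, and then apply Theorem 4.2. We get
$$\|h\|\le\|c\|_w+\sum_{e\ \rm exceptional}w_e\|z'_e\|+\varepsilon .$$
In Theorem A the middle sum is empty, and we take the infimum over $c$ and $\varepsilon$. In Theorem B it has finitely many non-zero terms, and we choose $c$ with $\|c\|_w<\infty$. ∎

**Proof of Theorem C.** Take $G_e=\Pi U_e$. All cells are amenable, so all weights are $1$ and Theorem A gives the inequality.

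If finitely many $i$ are exempt, the non-amenable cells lie over finitely many $\sigma$. Then $\|c\|<\infty$ implies $\|c\|_w<\infty$, and Theorem B applies. The optimality of the constant is Theorem 5.1 below. ∎

**Weakly $l_1$-acyclic coverings.** In [I3] each non-empty $U_\sigma$ is path connected and lies in a given set $U_\sigma^+$. The sets $U^+_\sigma$ form a compactly finite family, and the image of $\pi_1(U_\sigma)$ in $\pi_1(U^+_\sigma)$ is boundedly acyclic.

We read this definition as including the following compatibility: if $U_\sigma\subset U_{\sigma'}$, then loops in $U_\sigma$ contractible in $U^+_\sigma$ are contractible in $U^+_{\sigma'}$. This holds, for example, if the enlargements respect inclusions. It is implicit in [I3, Section 4], where a disc attached to one intersection is thereby attached to all larger ones. No such condition is needed in Theorem C.

Let $G_e$ be the image of $\Pi U_\sigma$ in $\Pi U^+_\sigma$, and put $V_i=\bigcup_{\sigma\ni i}U^+_\sigma$. This is a compactly finite system without exceptional cells. Hence Theorem A of [I3] is the case $l_{\mathcal U}(h)=0$ of our Theorem A.

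If there is an exceptional set $U$, put $U^+_\sigma=X$ for the finitely many $\sigma$ with $U_\sigma\supset U$, and define $G_e$ componentwise in the same way. Only these $U_\sigma$ can be disconnected or carry exceptional cells. If $h$ maps to zero in the homology of the ordinary nerve, lifting a bounding chain shows that $l_{\mathcal U}(h)$ has a representative supported over these $\sigma$. That representative is finite. Thus Theorem B of [I3] follows from our Theorem B.

**Finite chains.** For an arbitrary $\mathcal U$, use only finite families in the total complexes and only finite sums of cells. By the classical Mayer–Vietoris argument, $\tau$ then induces an isomorphism onto $H_*(X)$. So $l_{\mathcal U}$ is defined on ordinary homology.

**4.3. Theorem.** *Let $\mathcal G$ be a system without exceptional cells on an arbitrary covering $\mathcal U$. Then $\|h\|\le\|l_{\mathcal U}(h)\|_w$ for every $h\in H_n(X)$, both norms being computed with finite chains.*

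***Proof.*** Choose $c$, $z$ and $z'$ as in the proof of Theorem A. The set $E$ in Lemma 3.2 is now finite, so $b$ and $z'$ are finite. Mark $X$ by its points and all amenable vertices, and define $\theta$ as before.

The cycle $\theta z'$ is homologous to $\kappa\tau z$. By Lemmas 3.2 and 4.1 its norm is at most $\|c\|_w+\varepsilon$. Apply Lemma 2.2 with $X_k=\varnothing$ for $k\ge1$, $\gamma_0=\tau z$ and $t_0=\theta z'$. ∎

For example, let $V_i=X$. Let $G_e$ consist of those arrows of $\Pi X$ between points of $U_e$ which come from $\Pi U_v$ for every vertex $v$ of $e$. Then $\Gamma_e$ is an intersection of conjugates of the images of the groups $\pi_1(U_v)$. In [LLM] all such intersections are assumed to be uniformly boundedly acyclic. By Theorem 4.3, one vanishing group for each cell already forces the norm to vanish on the kernel of $l_{\mathcal U}$.

## 5. The constant and the intersections

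**Coverings by stars.** Let $P$ be a finite simplicial complex, covered by the open stars of its vertices. Theorem C applies to this covering. Its nerve is $P$, and $l_{\mathcal U}$ is the usual identification of singular with simplicial homology.

**5.1. Theorem.** *For $n\ge2$ and $0<t<1$ there are a finite simplicial complex $P$ and a class $h\in H_n(P)$ such that $\|h\|>t\,\|l_{\mathcal U}(h)\|$.*

***Proof.*** Let $M$ be a closed oriented hyperbolic $n$-manifold. Its simplicial volume $\|M\|$ is positive [G]. Straightening does not increase norms, so there is a straight fundamental cycle $\gamma$ with $t\|\gamma\|<\|M\|$.

Let $R$ bound the lengths of the edges of $\gamma$. By residual finiteness, $M$ has a covering $M'$ of finite degree $d$ with injectivity radius greater than $3R$. Let $\gamma'$ be the full lift of $\gamma$.

The vertices of $P$ are the vertices of $\gamma'$, and its simplices are the sets of vertices of diameter at most $R$. Each such set lies in a convex ball and has a contractible convex hull. By induction over skeleta there is a map $f\colon P\to M'$ taking each simplex into its hull.

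Replacing the simplices of $\gamma'$ by their tuples of vertices gives an ordered simplicial cycle $c$ of $P$ with $\|c\|\le d\|\gamma\|$. Let $h$ be its class. The chain map taking a tuple to the straight simplex in its hull sends $c$ to $\gamma'$. By the acyclic carrier theorem it induces $f_*$. Therefore
$$\|h\|\ge\|M'\|=d\|M\|>t\|c\|\ge t\|l_{\mathcal U}(h)\|.\qquad\blacksquare$$

**Amalgamated products.** A subgroup $C\subset A$ is *almost malnormal* if $C\cap aCa^{-1}$ is finite for every $a\notin C$. A real cohomology class is *bounded* if it has a bounded representative.

The group $\Gamma=A*_CA'$ acts on its Bass–Serre tree, with vertices $\mathcal V=\Gamma/A\sqcup\Gamma/A'$ and edges $\mathcal E=\Gamma/C$. Orient the edges from $\Gamma/A$ to $\Gamma/A'$. The exact sequence
$$0\to\mathbf R\to\mathbf R^{\mathcal V}\to\mathbf R^{\mathcal E}\to0$$
and Shapiro's lemma give the Mayer–Vietoris sequence
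$$H^m(A)\oplus H^m(A')\longrightarrow H^m(C)\overset{\Delta}{\longrightarrow}H^{m+1}(\Gamma).$$
The next proof uses projections to cosets in the spirit of [BBFIPP] and [FPS], where they serve to extend cocycles without changing the degree.

**5.2. Lemma.** *If $C$ is almost malnormal in $A$ and in $A'$, and $m\ge2$, then $\Delta$ takes bounded classes to bounded classes.*

***Proof.*** Represent a bounded class by a bounded, alternating, homogeneous cocycle $\omega$ on $C^{m+1}$. Translation gives a cocycle $\omega_e$ on each coset $e\in\mathcal E$. Extend it multilinearly to finitely supported measures on $e$.

An ordered pair $(e,e')$ of distinct adjacent edges has finite stabilizer. Hence we can choose, $\Gamma$-equivariantly, a finitely supported probability measure $\mu(e,e')$ on the coset $e$.

For $x\in\Gamma$ define $\pi_e(x)$ as follows. If $x\in e$, it is the unit mass at $x$. Otherwise it is $\mu(e,e')$, where $e'$ is the edge following $e$ on the way to the edge $xC$. Then
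$$\Phi(x_0,\dots,x_m)(e)=\omega_e\big(\pi_e(x_0),\dots,\pi_e(x_m)\big)$$
is an equivariant cocycle with values in $\mathbf R^{\mathcal E}$. Restricting it to $C$ and evaluating at the edge $C$ returns $\omega$. So it corresponds to $\omega$ under Shapiro's isomorphism.

Lift $\Phi(x_0,\dots,x_m)$ to the function on $\mathcal V$ vanishing at $x_0A$. The coboundary of this lift takes values in the constant functions. Evaluating it at $x_0A$ shows that $\Delta[\omega]$ is represented by
$$\Omega(x_0,\dots,x_{m+1})=\sum_{i=1}^{L}\pm\,\Phi(x_1,\dots,x_{m+1})(e_i),$$
where $e_1,\dots,e_L$ is the geodesic from $x_1A$ to $x_0A$ and the signs record orientations.

Fix $x\in\Gamma$. For $1<i<L$ the measure $\pi_{e_i}(x)$ is $\mu(e_i,e_{i-1})$ or $\mu(e_i,e_{i+1})$, with at most two exceptions. Indeed, if $xC$ lies on the geodesic, it is the only possible exception. Otherwise the exceptions are among the edges at the vertex of the geodesic nearest to $xC$.

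Hence in all but at most $2(m+1)+2$ terms, the $m+1\ge3$ arguments of $\omega_{e_i}$ take at most two values. These terms vanish because $\omega$ is alternating. Therefore $\|\Omega\|_\infty\le(2m+4)\|\omega\|_\infty$. ∎

**Proof of Theorem D.** Fix $m=n-p\ge2$. By induction on $p$ we construct a countable aspherical complex $Y_p$ with a covering as in the theorem and with a non-zero bounded class in $H^{m+p}(\pi_1Y_p)$. This suffices, since a homology class on which a bounded class does not vanish has positive norm.

Let $Y_0=U_0$ be a closed oriented hyperbolic $m$-manifold, with its volume class.

Suppose that $Y=Y_p$ and $U_0,\dots,U_p$ are constructed. Embed $C=\pi_1(Y)$ into a group $A$ as in Lemma A.1. Realize the embedding by a cellular map $f\colon Y\to B$, where $B$ is a countable $K(A,1)$. Use $f$ to attach two copies $B$ and $B'$ to the ends of a cylinder:
$$Y_{p+1}=B\ \cup\ Y\times[0,3]\ \cup\ B' .$$
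This complex is aspherical with fundamental group $A*_CA$, and $Y$, $B$, $B'$ are $\pi_1$-injective in it. Since $A$ is acyclic, $\Delta$ is injective. By Lemma 5.2 we obtain a non-zero bounded class of degree $m+p+1$.

Cover $Y_{p+1}$ by the open sets
$$
\begin{aligned}
U'_0&=B\ \cup\ Y\times[0,1)\ \cup\ U_0\times[0,2),\\
U'_j&=U_j\times(0,2)\qquad(1\le j\le p),\\
U'_{p+1}&=Y\times(1,3]\ \cup\ B' .
\end{aligned}
$$
The sets $U'_0$ and $U'_{p+1}$ deformation retract to $B$ and $B'$. The other intersections are as follows, where $\sigma\subset\{0,\dots,p\}$ is non-empty.

- $U'_{\sigma\cup\{p+1\}}=U_\sigma\times(1,2)$.
- If $0\notin\sigma$, then $U'_\sigma=U_\sigma\times(0,2)$.
- If $0\notin\sigma$, then $U'_{\sigma\cup\{0\}}=U_\sigma\times(0,1)\,\cup\,U_{\sigma\cup\{0\}}\times(0,2)$.

Each of these deformation retracts to a horizontal copy of $U_\sigma$. The case $\sigma=\{0,\dots,p\}$ occurs only for the intersection of all $p+2$ sets. This completes the induction. ∎

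**Compact examples.** The coverings just constructed need not be admissible. We now make them so.

Take $B$ to be the product of $[0,\infty)$ and a countable locally finite simplicial $K(A,1)$, which exists by [M, Theorem 1]. Make $f$ proper by using a proper function as its coordinate in $[0,\infty)$. Then every $Y=Y_p$ is locally compact, separable and metrizable, and the homotopy types above are unchanged.

Choose a proper function $r\colon Y\to[0,\infty)$. Choose also a map $g\colon Y\to\Delta^p$ whose $j$-th barycentric coordinate is positive exactly on $U_j$. Inside $(Y\cup\{\infty\})\times\Delta^p\times[-1,1]$, let $X$ be the union of the graph of $(g,\sin r)$ and the convex set $\{\infty\}\times\Delta^p\times[-1,1]$.

The space $X$ is compact. Since $\sin r$ oscillates along every path tending to $\infty$, the two pieces are its path components. Cover $X$ by the $p+1$ sets on which a barycentric coordinate is positive. Each intersection consists of a copy of $U_\sigma$ and one convex path component.

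This covering is admissible and has no $n$-cells. For $V_i=X$ and $G_e=\Pi U_e$ it has exactly one exceptional cell, of dimension $p$. Yet $H_n^{\rm cf}(X)=H_n(X)$ contains a class of positive norm. So the conclusion of Theorem A fails.

## Appendix. Almost malnormal subgroups

**Twisted Brin–Thompson groups.** Let $C$ be a countably infinite group, acting on $S=C$ by left translations. Let $Z$ be the product of copies of the Cantor set $\{0,1\}^{\mathbf N}$ indexed by $S$. The group $C$ acts on $Z$ by $(gx)(gs)=x(s)$. A *brick* is a subset of $Z$ defined by prescribing finite prefixes of finitely many coordinates.

The twisted Brin–Thompson group $SV_C$ of Belk and Zaremsky [BZ] consists of the homeomorphisms of $Z$ which act as follows on each brick of some finite partition into bricks. The prescribed prefixes are deleted, an element of $C$ is applied, and fixed prefixes are inserted into finitely many coordinates.

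This group is countable and contains $C$. It is boundedly acyclic by Wu, Wu, Zhao and Zhou [WWZZ], and acyclic by Palmer and Wu [PW, Theorem C].

**A.1. Lemma.** *Every countably infinite group $C$ is almost malnormal in a countable group $A$ which is acyclic and boundedly acyclic.*

***Proof.*** Take $A=SV_C$. For $a\in A$ and $x\in Z$, let $g_a(x)\in C$ be the element applied on the brick containing $x$. It does not depend on the partition, because near $x$ the output coordinate $g_a(x)s$ is an injective function of the input coordinate $s$ alone.

Let $F(a)$ be the set of $s\in S$ for which at least one of the following holds:

- the value $g_a(x)$ can be changed, for some $x$, by changing only $x(s)$;
- $(ax)(g_a(x)s)\ne x(s)$ for some $x$.

The set $F(a)$ is finite, since the description of $a$ involves only finitely many prefixes. The function $g_a$ depends on finitely many coordinates. So if $F(a)$ is empty, then $g_a$ is constant and $a\in C$.

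For $g\in C$ the definition gives $F(ga)=F(a)$ and $F(ag)=g^{-1}F(a)$. Suppose that $a\notin C$ and $ag=g'a$ with $g,g'\in C$. Then $g$ preserves the finite non-empty set $F(a)$. Since $C$ acts freely on $S$, there are only finitely many such $g$. ∎
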